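\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tu}{\tilde u}
\newcommand{\D}{\mathcal D}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[A short proof of feedback stabilization at a junction]{A short proof of feedback stabilization for entropy solutions of the $p$-system at a junction}
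\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic systems of conservation laws, networks, boundary feedback, front tracking, entropy solutions.}
\subjclass[2020]{35L65, 35L50, 93D15.}

\begin{abstract}
Coclite, De Nitti, Garavello, and Marcellini showed that a boundary feedback stabilizes entropy solutions of the $p$-system on a star-shaped network exponentially in BV. We give a short, self-contained proof in which no Riemann problem is solved. The errors of a front-tracking scheme are stored in standing jumps and released at regular times. One weighted estimate then shows that any two solutions approach each other exponentially in $L^1$. This yields both the Lipschitz semigroup and the decay of the total variation.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give an elementary proof of the main theorem of \cite{CDGM}: a subsonic steady flow in a star-shaped network of gas pipes can be stabilized exponentially, within the class of entropy solutions, by a feedback at the outer ends.

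The network has $N\ge2$ pipes, each a copy of $I=(0,1)$, which meet at $x=0$. The $\ell$-th pipe has cross-section $\norm{\nu_\ell}>0$. The density $\rho_\ell$ and the momentum $q_\ell$ of the gas in it obey
\begin{equation}\label{eq:p}
\partial_t\rho_\ell+\partial_xq_\ell=0,\qquad
\partial_tq_\ell+\partial_x\Big(\frac{q_\ell^2}{\rho_\ell}+p(\rho_\ell)\Big)=0,
\qquad t>0,\ x\in I,
\end{equation}
with a pressure law such that
\begin{equation}\label{eq:P}\tag{P}
p\in C^2(\R^+;\R^+),\qquad p'>0,\qquad p''>0.
\end{equation}
At the junction we impose the conditions of Colombo and Garavello \cite{CG06}: no mass is lost, the pipes share one dynamic pressure, and no energy is created. At $x=1$, the feedback sets the incoming Riemann invariant to an affine function of the outgoing one.

The theorem states that, for small gains and for data near the equilibrium, this problem generates a Lipschitz semigroup along which the total variation decays exponentially. The proof in \cite{CDGM}, the only one we know, follows the strategy of Coron, Ervedoza, Ghoshal, Glass, and Perrollaz \cite{CEGGP}. It uses three Riemann solvers, an exponentially weighted Glimm functional, and a geometric argument against the accumulation of interactions. It also imports the interaction and $L^1$-stability estimates of \cite[Chapters 7--8]{Bressan} and \cite{CG08}. The proof below needs none of these. Beyond calculus, it uses only the implicit function theorem and Helly's theorem. It rests on three observations.
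\begin{enumerate}
\item Colliding fronts can simply cross or merge, with the mismatch left behind as a standing jump. Such jumps are turned into small fronts only at times spaced $h$ apart. In between no front is born, so finiteness of the number of interactions is a matter of counting. The total error is $O(h)$.
\item Every front, including those that approximate rarefactions, is an exact Rankine--Hugoniot jump. The $L^1$ estimate at a front then follows from one linear identity.
\item A linear term in the weight of the $L^1$ functional makes the distance between two solutions decay exponentially. Comparing a solution with its own time translate gives the decay of the total variation.
\end{enumerate}
The exponential decay of the distance between two solutions is an addition to the statement in \cite{CDGM}.

Several ingredients are borrowed. The interaction functional is Glimm's \cite{Glimm}. Keeping the strengths of colliding fronts and collecting the mismatch in a non-physical jump is the idea of the simplified solver in \cite[Chapter 7]{Bressan}. Non-physical waves kept at rest, on a phase interface, occur in \cite{ABCD}. We have not seen their periodic release elsewhere. The averaged matrix, the identity \eqref{eq:flux}, and the classification of jumps in Lemma~\ref{lem:jump} come from Hu and LeFloch \cite{HL}; see also \cite[Section 2]{LeFloch}. The wave-dependent weights are those of Liu and Yang \cite{LY} and of Bressan, Liu, and Yang \cite{BLY}. Rescaling an eigenvector to make the boundary conditions contractive is done in \cite{CEGGP}, and spatial weights are standard in boundary stabilization \cite{BC}. Bounding the variation through time translations is a familiar device for contraction semigroups.

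Among related results, open-loop boundary problems for systems are treated in \cite{Amadori,DM,CoGu}, and open-loop stabilization in \cite{BrCo}. Feedback stabilization of entropy solutions is obtained in \cite{Perrollaz} for a scalar law and in \cite{CEGGP} for $2\times2$ systems with positive speeds. The recent paper \cite{BCH} uses a weighted $L^1$ functional for scalar laws coupled through the boundary.

Section~\ref{sec:def} fixes the notation and the notion of solution. Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it.

\section{Basic definitions}\label{sec:def}

\subsection{Quantities associated with the \texorpdfstring{$p$}{p}-system}
For a state $(\rho,q)$, the dynamic pressure, the energy, and the energy flux are
\[
P=\frac{q^2}{\rho}+p(\rho),\qquad
E=\frac{q^2}{2\rho}+\rho\int_1^\rho\frac{p(r)}{r^2}\dd r,\qquad
F=\frac q\rho\,(E+p(\rho)).
\]
With $u_\ell=(\rho_\ell,q_\ell)$ and $f=(q,P)$, system \eqref{eq:p} reads $\partial_tu_\ell+\partial_xf(u_\ell)=0$. The eigenvalues of $Df$ and the Riemann invariants are
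\[
\lambda_i=\frac q\rho+(-1)^i\sqrt{p'(\rho)},\qquad
v_i=\frac q\rho-(-1)^i\int_1^\rho\frac{\sqrt{p'(r)}}{r}\dd r,\qquad i=1,2.
\]
A state is \emph{subsonic} if $\lambda_1<0<\lambda_2$. The eigenvectors are $(1,\lambda_i)$. Differentiating and using \eqref{eq:P}, we find
\begin{equation}\label{eq:facts}
(-1)^i\,\nabla\lambda_i\cdot(1,\lambda_i)>0,\qquad
\nabla v_i\cdot(1,\lambda_i)=0,\qquad
\nabla v_2\cdot(1,\lambda_1)\ne0.
\end{equation}

\subsection{The initial-boundary value problem}
For an $N$-tuple of states $u=(u_1,\dots,u_N)$, the junction conditions are
\begin{gather}
\sum_{\ell}\norm{\nu_\ell}\,q_\ell=0,\qquad P(u_1)=\dots=P(u_N),\label{eq:J}\\
\sum_{\ell}\norm{\nu_\ell}\,F(u_\ell)\le0.\label{eq:JF}
\end{gather}
An \emph{equilibrium} is an $N$-tuple $\bar u$ of constant states that satisfies both. The feedback with gains $\vec k=(k_1,\dots,k_N)$ is
\begin{equation}\label{eq:FB}
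v_2(u_\ell)-v_2(\bar u_\ell)=k_\ell\big(v_1(u_\ell)-v_1(\bar u_\ell)\big),\qquad \ell=1,\dots,N.
\end{equation}

\begin{definition}[Entropy solution]\label{def:sol}
A map $u\in C^0([0,\infty);L^1(I;(\R^+\times\R)^N))$ is an \emph{entropy solution} with datum $u(0)$ if:
\begin{enumerate}
\item $u(t)$ has bounded variation for a.e.\ $t$;
\item in each pipe, $\partial_tu_\ell+\partial_xf(u_\ell)=0$ and $\partial_tE(u_\ell)+\partial_xF(u_\ell)\le0$ in the sense of distributions;
\item for a.e.\ $t$, the trace $u(t,0^+)$ satisfies \eqref{eq:J}--\eqref{eq:JF} and the trace $u(t,1^-)$ satisfies \eqref{eq:FB}.
\end{enumerate}
\end{definition}

Norms and total variations of $N$-tuples are summed over the pipes. We write
\[
\norm{u-\bar u}_{BV}=\TV(u)+\norm{u-\bar u}_{L^1},
\]
which also bounds $\sum_\ell\norm{u_\ell-\bar u_\ell}_{L^\infty}$.

\section{Main result: well-posedness and exponential stabilization}\label{sec:main}

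\begin{theorem}[cf.\ {\cite[Theorem 3.1]{CDGM}}]\label{th:main}
Assume \eqref{eq:P}. Let $\bar u$ be an equilibrium whose states are subsonic and for which \eqref{eq:JF} is strict. There are positive constants $\bar k,\delta_0,L,C,\nu$ such that every $\vec k\in[0,\bar k]^N$ admits a domain $\D\subset L^1$ and a map $S:[0,\infty)\times\D\to\D$ with the following properties, for all $u,\tu\in\D$ and $s,t\ge0$.
\begin{enumerate}[\upshape(i)]
\item \emph{Domain:} $\D$ contains every function whose $BV$ distance from $\bar u$ is at most $\delta_0$.
\item \emph{Semigroup property:} $S_0u=u$ and $S_sS_tu=S_{s+t}u$.
\item \emph{Lipschitz estimate:} $\norm{S_tu-S_s\tu}_{L^1}\le L\big(\norm{u-\tu}_{L^1}+|t-s|\big)$. Moreover,
\begin{equation}\label{eq:contr}
\norm{S_tu-S_t\tu}_{L^1}\le Le^{-\nu t}\norm{u-\tu}_{L^1}.
\end{equation}
\item \emph{Entropy admissibility:} $t\mapsto S_tu$ is an entropy solution in the sense of Definition~\ref{def:sol}.
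\item \emph{Exponential stabilization:} $\norm{S_tu-\bar u}_{BV}\le Ce^{-\nu t}\norm{u-\bar u}_{BV}$. If the traces of $u$ satisfy \eqref{eq:J} at $x=0$ and \eqref{eq:FB} at $x=1$, then also $\TV(S_tu)\le Ce^{-\nu t}\TV(u)$.
\end{enumerate}
\end{theorem}

Two points in the wording of \cite{CDGM} need interpretation. The next remarks explain how we read them and why; they are not used in the proof.

\begin{remark}
In \cite{CDGM}, (i) and (v) are written with $\TV$ alone. The variation there has to include the distance from $\bar u$, as the norm in \cite{CEGGP} does. Otherwise a constant datum violating \eqref{eq:J} would lie in $\D$. By (v) its trajectory would be constant in $x$, hence by \eqref{eq:p} constant in $t$, contradicting (iv). Our norm is equivalent to the variation of $u$ extended by $\bar u$ to $x>1$.
\end{remark}

\begin{remark}
In \cite{CDGM}, the domain is named before the gains and is not specified. Here the constants and the ball in (i) are common to all gains, while the invariant set $\D$ depends on $\vec k$. For domains of the size that a Glimm functional provides, this is unavoidable. Given $M$ and $\bar k$, if $\delta_0$ is small, then no set between the $BV$ balls of radii $\delta_0$ and $M\delta_0$ around $\bar u$ is invariant for both of the gains $0$ and $\bar k$.

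Suppose there were such a set. In the first pipe, put $\bar\lambda_i=\lambda_i(\bar u_1)$ and $z_i=\nabla v_{3-i}(\bar u_1)\cdot(u_1-\bar u_1)$, and fix $T<1/\max_i|\bar\lambda_i|$. Start from a constant datum with $z_2=\varepsilon$ comparable to $\delta_0$, and let the gain $k(t)$ alternate between $0$ and $\bar k$ on $2n$ equal subintervals of $[0,T]$. Then $\partial_tz_i+\bar\lambda_i\partial_xz_i$ is a measure of mass $O(\delta_0^2)$, and $z_1=k(t)z_2+O(\delta_0^2)$ at $x=1$. Integration along the lines of speed $\bar\lambda_2$ and then $\bar\lambda_1$ gives
\[
\int_0^T\big|z_1\big(T,1+\bar\lambda_1(T-t)\big)-k(t)\varepsilon\big|\dd t=O(\delta_0^2),
\]
uniformly in $n$. For small $\delta_0$, the function $z_1(T,\cdot)$ must therefore oscillate by $\bar k\varepsilon/2$ on at least half of the $n$ periods. This is impossible for large $n$.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

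After the preliminaries of Section~\ref{ss:avg}, we construct approximate solutions in Sections~\ref{ss:wft}--\ref{ss:exist} and compare them in Section~\ref{ss:stab}. Properties (i)--(iv) follow in Section~\ref{ss:semi}, and (v) in Section~\ref{ss:decay}. We omit the index $\ell$ when working in a single pipe.

\subsection{The averaged matrix and the boundary conditions}\label{ss:avg}
For states $a,b$ near $\bar u_\ell$, let
\[
A(a,b)=\int_0^1Df\big(a+s(b-a)\big)\dd s .
\]
This matrix is of class $C^1$, satisfies $A(a,b)=A(b,a)$, and has first row $(0,1)$. Choose closed balls $U_\ell$ centered at $\bar u_\ell$ and constants $0<c<\Lambda$ such that its eigenvalues satisfy
\[
-\Lambda\le\lambda_1(a,b)\le-c,\qquad c\le\lambda_2(a,b)\le\Lambda\qquad(a,b\in U_\ell),
\]
and such that \eqref{eq:JF} holds throughout $\prod_\ell U_\ell$. We shall shrink the balls finitely many times. As eigenvectors we take
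\[
r_1(a,b)=-\mu\,(1,\lambda_1(a,b)),\qquad r_2(a,b)=(1,\lambda_2(a,b)),
\]
where $\mu>0$ is fixed in Lemma~\ref{lem:bc}. Define $w_i(a,b)$ by the first of the identities
\begin{equation}\label{eq:w}
b-a=\sum_iw_ir_i,\qquad f(b)-f(a)=\sum_i\lambda_iw_ir_i .
\end{equation}
The second then follows from $f(b)-f(a)=A(a,b)(b-a)$. The functions $w_i$ are $C^1$ and antisymmetric in $(a,b)$. The quantities $|b-a|$, $|f(b)-f(a)|$, and $|w|=|w_1|+|w_2|$ are comparable.

By symmetry, $\nabla_b\lambda_i(a,a)=\frac12\nabla\lambda_i(a)$, so \eqref{eq:facts} gives $\nabla_b\lambda_i\cdot r_i>0$ at $(\bar u_\ell,\bar u_\ell)$. Write $i'=3-i$. Integrating along the segment from $b$ to $d$, we obtain, on small balls,
\begin{equation}\label{eq:gnl}
\lambda_i(a,d)-\lambda_i(a,b)=\gamma\,w_i(b,d)+O\big(|w_{i'}(b,d)|\big),\qquad\gamma=\gamma(a,b,d)>0 .
\end{equation}

Let $\bar r_i=r_i(\bar u_\ell,\bar u_\ell)$. From now on, vectors in the $\ell$-th pipe are measured by $|\xi_1\bar r_1+\xi_2\bar r_2|=|\xi_1|+|\xi_2|$, and $\R^N$ carries the $\ell^1$ norm. An $N$-tuple of states has coordinates $y_1,y_2\in\R^N$ given by $u_\ell=\bar u_\ell+y_{1,\ell}\bar r_1+y_{2,\ell}\bar r_2$. Family $2$ is \emph{incoming} at $x=0$, and family $1$ is incoming at $x=1$. The other family is \emph{outgoing}.

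\begin{lemma}\label{lem:bc}
Let $\theta=c/(8\Lambda)$. One can choose $\mu$, $\bar k$, and the balls so that, for all $\vec k\in[0,\bar k]^N$, each of the conditions \eqref{eq:J} and \eqref{eq:FB} is equivalent on $\prod_\ell U_\ell$ to an equation
\[
y_\inn=g(y_\out),\qquad\text{where $g(0)=0$ and $g$ is $\theta$-Lipschitz.}
\]
If $b_0$ satisfies \eqref{eq:J} and $b_1$ satisfies \eqref{eq:FB}, then
\begin{equation}\label{eq:sup}
|b_1-\bar u|\le2|b_1-b_0|.
\end{equation}
\end{lemma}

\begin{proof}
To first order, a variation of $y_2$ changes $(q_\ell,P(u_\ell))$ by $y_{2,\ell}\,\lambda_2(\bar u_\ell)\,(1,\lambda_2(\bar u_\ell))$. If it satisfies the linearization of \eqref{eq:J}, then all the variations of $P$ equal one number $\pi$, and $\pi\sum_\ell\norm{\nu_\ell}/\lambda_2(\bar u_\ell)=0$. Hence $\pi=0$ and $y_2=0$. By the implicit function theorem, \eqref{eq:J} defines $y_2$ as a $C^1$ function of $y_1$. Its Lipschitz constant is $O(\mu)$, and we fix $\mu$ so that this is at most $\theta$.

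At $u_\ell=\bar u_\ell$ and $k_\ell=0$, by \eqref{eq:facts}, equation \eqref{eq:FB} has nonzero derivative in $y_{1,\ell}$ and zero derivative in $y_{2,\ell}$. It thus defines $y_{1,\ell}$ as a $C^1$ function of $(y_{2,\ell},k_\ell)$, whose derivative in $y_{2,\ell}$ is at most $\theta$ in modulus near $(0,0)$. Both maps vanish at $y_\out=0$, because $\bar u$ satisfies both conditions.

Finally, $|y_1(b_1)|\le\theta|y_2(b_1)|$ and $|y_2(b_1)|\le\theta|y_1(b_1)|+|b_1-b_0|$. Adding these gives \eqref{eq:sup}.
\end{proof}

Below, $C$ and $O(\cdot)$ denote bounds that depend only on $p$, the $\nu_\ell$, and $\bar u$. Two further constants appear. We take $\kappa\ge1$ large in terms of these bounds, and then $\delta>0$ such that $\kappa\delta$ is small in terms of them.

\subsection{Wave-front tracking approximation}\label{ss:wft}
A pair of states $(a,b)$ is an \emph{$i$-front of strength $\sigma$} if $b=a+\sigma r_i(a,b)$. Its speed is $s=\lambda_i(a,b)$. We write $[\,\cdot\,]$ for the right value minus the left value. By \eqref{eq:w}, every front satisfies $[f]=s[u]$.

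By the implicit function theorem and the symmetry of $r_i$, there is a $C^1$ function $R_i$, with $R_i(a,0)=r_i(a,a)$, such that the definition of a front is equivalent to either of
\begin{equation}\label{eq:R}
b=a+\sigma R_i(a,\sigma),\qquad a=b-\sigma R_i(b,-\sigma).
\end{equation}
So a front of given small strength can be attached to either side of a state.

\begin{lemma}\label{lem:front}
Every front satisfies $[F]-s[E]\le C\max(\sigma,0)^3$. If $(a,b)$ and $(b,d)$ are $i$-fronts of nonnegative strengths, then the first is not faster than the second.
\end{lemma}

\begin{proof}
Let $\tau=1/\rho$. The Rankine--Hugoniot relations say that $m=q-s\rho$ has no jump and that $[p]=-m^2[\tau]$. Also $[q/\rho]=m[\tau]$. Using these and the error formula for the trapezoidal rule, we get
\[
[F]-s[E]=m\Big(\frac{p^-+p^+}{2}[\tau]-\int_{\tau^-}^{\tau^+}p\dd\tau\Big)=\frac{m[\tau]^3}{12}\,p_{\tau\tau}(\tau_*)
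\]
for some intermediate $\tau_*$, where $p_{\tau\tau}=\rho^4p''+2\rho^3p'>0$. For $i=1$ we have $m>0$ and $[\rho]=-\mu\sigma$. For $i=2$ we have $m<0$ and $[\rho]=\sigma$. In both cases $m[\tau]$ has the sign of $\sigma$, which proves the first claim.

For the second claim, \eqref{eq:gnl} gives $\lambda_i(a,b)\le\lambda_i(b,b)\le\lambda_i(b,d)$.
\end{proof}

\begin{definition}[$h$-configuration]
Let $0<h\le1$. An \emph{$h$-configuration} consists, in each pipe, of a list of states $a_0,\dots,a_n\in U_\ell$ and of positions $0\le x_1\le\dots\le x_n\le1$, subject to two requirements.
\begin{enumerate}
\item Each \emph{jump} $(a_{\alpha-1},a_\alpha)$, placed at $x_\alpha$, is labelled as a $1$-front, a $2$-front, or a \emph{defect}. A front has strength $\sigma_\alpha\le h$, with no lower bound. A defect is an arbitrary jump $J_\alpha=a_\alpha-a_{\alpha-1}$ and has speed $0$.
\item The $N$-tuple $b_0$ of first states satisfies \eqref{eq:J}, and the $N$-tuple $b_1$ of last states satisfies \eqref{eq:FB}. We call $b_0,b_1$ the \emph{end states}.
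\end{enumerate}
A configuration defines the function equal to $a_\alpha$ on $(x_\alpha,x_{\alpha+1})$, where $x_0=0$ and $x_{n+1}=1$.
\end{definition}

Jumps may vanish, share a position, or sit at an endpoint. To \emph{rebuild} a pair of states $(a,b)$ with given strengths means the following. Attach the prescribed $1$-fronts successively to the right of $a$, attach the prescribed $2$-fronts successively to the left of $b$, and join the two states reached by one defect.

A configuration evolves by moving each jump at its speed, subject to three kinds of \emph{events}.
\begin{description}
\item[Collision] Two consecutive jumps have the same position, and the left one is faster. Remove them and rebuild their outer states. Fronts keep their strengths, except that two fronts of the same family become one, whose strength is the sum.
\item[Exit] A $1$-front at $x=0$ is first in its list, or a $2$-front at $x=1$ is last in its list. Delete it together with its outer state. Then restore the boundary condition at that end: replace $y_\inn$ by $g(y_\out)$ to obtain a new end state in each pipe, and append it by means of a defect.
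\item[Release] This occurs at the times $t_0,t_0+h,t_0+2h,\dots$, where $0<t_0\le h$. Each defect $J=J_1\bar r_1+J_2\bar r_2$ then present is rebuilt once. For $i=1,2$ we use $i$-fronts of equal strengths, at most $h$ in modulus, that add up to $J_i$.
\end{description}
Simultaneous events are performed one at a time: releases first, then the others in any order, until none is left. An event does not change the function as an element of $L^1$.

\subsection{Glimm functional and interaction estimates}
The \emph{size} of a jump is $|\alpha|=|\sigma_\alpha|$ for a front and $|\alpha|=2|J_\alpha|$ for a defect. Order the three types by speed: $1$-front $\prec$ defect $\prec$ $2$-front. Set
\[
V=\sum_\alpha|\alpha|,\qquad Q=\sum_{(\alpha,\beta)}|\alpha||\beta|,\qquad G=V+\kappa Q,\qquad Z=\sum_{\text{defects}}|J_\alpha| .
\]
The sum in $Q$ runs over the pairs in the same pipe such that $\alpha$ precedes $\beta$ in the list and $\operatorname{type}\alpha\succeq\operatorname{type}\beta$. By \eqref{eq:sup}, all states lie within $CV$ of $\bar u$.

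\begin{lemma}\label{lem:inter}
If $G\le\delta$, every event produces an $h$-configuration, and:
\begin{enumerate}[\upshape(a)]
\item in a collision of $\alpha$ and $\beta$, $\Delta G\le-|\alpha||\beta|$ and $|\Delta Z|\le C|\alpha||\beta|$;
\item in the exit of a front of strength $\sigma$, $\Delta G\le-|\sigma|/4$ and the end states move by $O(|\sigma|)$;
\item in the release of a defect $J$, $\Delta G\le-|J|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All new states are within $O(\delta)$ of $\bar u$, so they lie in the balls. When two fronts of the same family collide, one has negative strength by Lemma~\ref{lem:front}. Hence the bound $\sigma\le h$ is preserved.

(a) Suppose that a front $\alpha$ crosses a jump $\beta$ of another type. The state to which $\alpha$ is attached moves by $O(|\beta|)$, so by \eqref{eq:R} its jump vector changes by $O(|\alpha||\beta|)$. If instead two $1$-fronts $(a,b)$ and $(b,d)$ of strengths $\sigma,\sigma'$ merge, the new defect is
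\[
\sigma\big(R_1(a,\sigma)-R_1(a,\sigma+\sigma')\big)+\sigma'\big(R_1(b,\sigma')-R_1(a,\sigma+\sigma')\big)=O(|\sigma\sigma'|).
\]
The same holds for $2$-fronts. In every case, the outgoing defect differs by $O(|\alpha||\beta|)$ from the incoming one, or from $0$ if there was none.

Thus the total size of each type at the collision grows by at most $C|\alpha||\beta|$. The pair $(\alpha,\beta)$ disappears from $Q$, and no two outgoing jumps form a pair in $Q$. Hence
\[
\Delta G\le(C-\kappa+C\kappa\delta)|\alpha||\beta|\le-|\alpha||\beta|.
\]

(b) The deleted jump is $\sigma\bar r_\out+O(\delta|\sigma|)$. By Lemma~\ref{lem:bc}, after its deletion
\[
|y_\inn-g(y_\out)|\le(\theta+C\delta)|\sigma|\le|\sigma|/4 .
\]
So the new defects have total size at most $|\sigma|/2$, and $\Delta G\le-|\sigma|/2+C\kappa\delta|\sigma|$.

(c) The new fronts have total size $|J|$, and their jumps add up to $J+O(\delta|J|)$. The new defect is therefore $O(\delta|J|)$. Since the old one had size $2|J|$, we get $\Delta G\le-|J|+C\kappa\delta|J|$.
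\end{proof}

\subsection{Existence of approximate solutions}\label{ss:exist}
An evolution as in Section~\ref{ss:wft} that starts with $G\le\delta$ is called an \emph{$h$-solution}.

\begin{proposition}\label{prop:exist}
Every $h$-configuration with $G\le\delta$ generates an $h$-solution $u$ for all $t\ge0$, with finitely many events in bounded time intervals. The functional $G$ does not increase, the end states have variation at most $C$ as functions of $t$, and
\begin{equation}\label{eq:apriori}
\norm{u(t)-u(s)}_{L^1}\le C\,G(0)\,|t-s|,\qquad\int_0^\infty Z(t)\dd t\le Ch .
\end{equation}
\end{proposition}

\begin{proof}
If no collision or exit is available, then no $1$-front is at $x=0$, no $2$-front is at $x=1$, and the motion continues for a positive time. Consider the following three nonnegative integers, with pairs taken within a pipe:
\begin{enumerate}
\item the number of fronts;
\item the number of pairs in which a $2$-front precedes a $1$-front;
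\item the number of pairs in which a $2$-front precedes a defect or a defect precedes a $1$-front.
\end{enumerate}
A merger or an exit lowers the first. A crossing of two fronts keeps the first and lowers the second. A crossing of a front and a defect keeps the first two and lowers the third. The triple thus decreases lexicographically, so only finitely many events occur between two release times.

Lemma~\ref{lem:inter} shows that $G$ does not increase, and part (b) bounds the variation of the end states. The first inequality in \eqref{eq:apriori} holds because the speeds are bounded by $\Lambda$.

For the second, fix $t$. The next release occurs in $(t,t+h]$ and lowers $G$ by at least half of the value of $Z$ at that moment. Until then, $Z$ decreases only in collisions, and by at most $C$ times the drop of $G$. Hence $Z(t)\le C\big(G(t)-G(t+h)\big)$. Integrating in $t$ gives $\int_0^\infty Z\le C\int_0^hG\le Ch$.
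\end{proof}

\subsection{Exponential stability in \texorpdfstring{$L^1$}{L1}}\label{ss:stab}
Let $u$ and $\tu$ be approximate solutions with the same gains and with parameters at most $h$. In each pipe, merge their two lists of jumps according to position, keeping the order within each list. Every interval of the merged list, even one of zero length, carries a state of $u$ and a state of $\tu$. On it we write $w_j=w_j(u,\tu)$ and $\lambda_j=\lambda_j(u,\tu)$.

For such an interval, let $K_j$ be the total size of the following fronts in the same pipe:
\begin{itemize}
\item for $j=1$, all $2$-fronts on its left; for $j=2$, all $1$-fronts on its right;
\item if $w_j\ge0$, the $j$-fronts of $\tu$ on its left and those of $u$ on its right; if $w_j<0$, the $j$-fronts of $u$ on its left and those of $\tu$ on its right.
\end{itemize}
With $d_1(x)=x$ and $d_2(x)=1-x$, define
\[
W_j=1+d_j(x)+\kappa\big(K_j+2G+2\tilde G\big),\qquad
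\Phi=\sum_{\ell}\sum_{j=1}^2\int_0^1W_j|w_j|\dd x .
\]
Since $6\kappa\delta\le1$, we have $1\le W_j\le3$. Thus $\Phi$ is comparable to $\norm{u-\tu}_{L^1}$. For a jump $\alpha$ of speed $s$, put
\[
e_\alpha=e_1+e_2,\qquad e_j=\big[\,W_j|w_j|(\lambda_j-s)\,\big].
\]

\begin{lemma}\label{lem:jump}
At a defect, $e_\alpha\le C|J_\alpha|$. At a front, $e_\alpha\le Ch|\sigma_\alpha|$.
\end{lemma}

\begin{proof}
Superscripts $-$ and $+$ refer to the left and right sides. At a defect, $[w_j]$ and $[\lambda_j]$ are $O(|J_\alpha|)$. If $w_j^-w_j^+>0$, then $W_j$ does not jump. Otherwise $|w_j^-|+|w_j^+|=O(|J_\alpha|)$. Either way, $e_j=O(|J_\alpha|)$.

Now consider an $i$-front of strength $\sigma$. Exchanging $u$ and $\tu$ does not change $W_j|w_j|$, so we may assume that the front belongs to $\tu$. Let $\varphi_j=(\lambda_j-s)w_j$. By \eqref{eq:w},
\begin{equation}\label{eq:flux}
\sum_j\varphi_j\,r_j(u,\tu)=f(\tu)-f(u)-s(\tu-u).
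\end{equation}
The right-hand side has no jump, and $[r_j]=O(|\sigma|)$. Writing $|\varphi|=|\varphi_1|+|\varphi_2|$, we deduce that
\begin{equation}\label{eq:phi}
|\varphi^+-\varphi^-|\le C|\sigma||\varphi^-| .
\end{equation}
We claim that, for $j=1,2$,
\begin{equation}\label{eq:claim}
e_j\le-\kappa|\sigma||\varphi_j^-|+C|\sigma|\big(|\varphi^-|+h\big).
\end{equation}
Summing over $j$ and taking $\kappa\ge2C$ then proves the lemma.

\smallskip
\textbf{Case 1: $w_j^-w_j^+>0$.} By \eqref{eq:phi},
\[
e_j\le[W_j]\,|w_j^-|(\lambda_j^--s)+C|\sigma||\varphi^-| .
\]
If $j\ne i$, then $[W_j]=\pm\kappa|\sigma|$, with the sign opposite to that of $\lambda_j^--s$. So the first term equals $-\kappa|\sigma||\varphi_j^-|$.

If $j=i$, then $[W_i]=\kappa|\sigma|\operatorname{sgn}w_i^-$, and the first term equals $\kappa|\sigma|\varphi_i^-$. By \eqref{eq:gnl},
\[
\lambda_i^--s=\lambda_i(\tu^-,u)-\lambda_i(\tu^-,\tu^+)=-\gamma w_i^++O(|w_{i'}^+|).
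\]
Moreover $|w_i^-|\le C\delta$, and $2c|w_{i'}^+|\le|\varphi_{i'}^+|\le C|\varphi^-|$. Therefore
\[
\varphi_i^-\le-\gamma w_i^-w_i^++C\delta|\varphi^-|\le C\delta|\varphi^-| .
\]
It follows that $\varphi_i^-\le-|\varphi_i^-|+2C\delta|\varphi^-|$. Since $\kappa\delta\le1$, this gives \eqref{eq:claim}.

\smallskip
\textbf{Case 2: $\varphi_j^-\varphi_j^+\le0$.} By \eqref{eq:phi}, both $|\varphi_j^\pm|$ are at most $C|\sigma||\varphi^-|$. Since $e_j\le3(|\varphi_j^-|+|\varphi_j^+|)$ and $\kappa|\sigma|\le1$, we get \eqref{eq:claim}.

\smallskip
\textbf{Case 3: neither of the above.} Then $w_j^-w_j^+<0$, and $s$ lies strictly between $\lambda_j^-$ and $\lambda_j^+$. In particular $j=i$. If $\lambda_i^->s>\lambda_i^+$, then
\[
e_i=-W_i^+|\varphi_i^+|-W_i^-|\varphi_i^-|\le-\kappa|\sigma||\varphi_i^-| .
\]
If $\lambda_i^-<s<\lambda_i^+$, then $\sigma>0$, because $[\lambda_i]=\gamma\sigma$ by \eqref{eq:gnl}. Hence $0<\sigma\le h$. Also $|\lambda_i^\pm-s|\le[\lambda_i]\le C\sigma$ and $|w_i^\pm|\le|[w_i]|\le C\sigma$. Thus $|\varphi_i^\pm|\le Ch\sigma$, and \eqref{eq:claim} follows as in Case 2.
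\end{proof}

\begin{proposition}\label{prop:stab}
With $\nu=c/3$, we have
\[
\norm{u(t)-\tu(t)}_{L^1}\le Ce^{-\nu t}\norm{u(0)-\tu(0)}_{L^1}+Ch\qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
At an event, $w_j$ is unchanged for a.e.\ $x$. Collisions and exits do not increase $K_j$. The release of a defect $J$ increases $K_j$ by at most $|J|$, and it lowers $2G+2\tilde G$ by at least $|J|$. So $\Phi$ does not increase at events. Between events it is continuous.

Outside a locally finite set of times, the order of the merged list can be kept locally constant. On one of its intervals $(x_\alpha,x_{\alpha+1})$, whose endpoints have speeds $s_\alpha$ and $s_{\alpha+1}$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_{x_\alpha}^{x_{\alpha+1}}W_j|w_j|\dd x
={}&W_j(x_\alpha)|w_j|(\lambda_j-s_\alpha)-W_j(x_{\alpha+1})|w_j|(\lambda_j-s_{\alpha+1})\\
&+\int_{x_\alpha}^{x_{\alpha+1}}\lambda_jd_j'\,|w_j|\dd x .
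\end{align*}
We have $\lambda_jd_j'\le-c$. Summing over intervals, families, and pipes gives
\[
\Phi'\le-\frac c3\,\Phi+\sum_\alpha e_\alpha+\sum_{x\in\{0,1\}}\big(3\Lambda|w_\inn|-c|w_\out|\big),
\]
where $w_\inn,w_\out\in\R^N$ are computed from the end states of $u$ and $\tu$.

At either end, $w_j=y_j(\tu)-y_j(u)+O(\delta|w|)$. Lemma~\ref{lem:bc} gives $|w_\inn|\le\theta|w_\out|+C\delta|w|$, and hence $|w_\inn|\le2\theta|w_\out|$. As $6\Lambda\theta<c$, the boundary terms are nonpositive. By Lemma~\ref{lem:jump},
\[
\Phi'\le-\nu\Phi+C(h+Z+\tilde Z).
\]
We integrate and use \eqref{eq:apriori}.
\end{proof}

\subsection{Existence of a semigroup of solutions}\label{ss:semi}
Let $\D$ be the set of $L^1$ limits of sequences of $h_n$-configurations with $G\le\delta$ and $h_n\to0$. Its elements take values in the balls $U_\ell$ and lie within $C\delta$ of $\bar u$ in $BV$. Given $u\in\D$ and such a sequence, let $u^n$ be corresponding $h_n$-solutions. By Proposition~\ref{prop:stab}, $u^n(t)$ converges in $L^1$, uniformly in $t$, and the limit does not depend on any of the choices. We call it $S_tu$.

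\begin{proof}[Proof of {\upshape(i)--(iii)}]
Put $\delta_0=\delta/12$ and let $\norm{u-\bar u}_{BV}\le\delta_0$. Sampling $u$ on finer and finer grids gives step functions that converge to $u$ and have variation at most $\TV(u)$. Add $\bar u$ as the end state at both ends, and label every jump a defect. For every $h$, the result is an $h$-configuration with $V\le6\norm{u-\bar u}_{BV}$ and
\begin{equation}\label{eq:G0}
G\le V+\kappa V^2\le12\norm{u-\bar u}_{BV}\le\delta .
\end{equation}
This proves (i).

For fixed $t$, the translates $u^n(t+\cdot)$ are $h_n$-solutions whose data converge to $S_tu$. Hence $S_tu\in\D$, and (ii) holds. Finally, Proposition~\ref{prop:stab} gives \eqref{eq:contr}, which together with \eqref{eq:apriori} gives (iii).
\end{proof}

\begin{proof}[Proof of {\upshape(iv)}]
Write $u(t)$ for the trajectory. By Proposition~\ref{prop:exist} and Helly's theorem, a subsequence of the end states $b_0^n(t),b_1^n(t)$ converges pointwise. The limits $b_0(t)$ and $b_1(t)$ satisfy \eqref{eq:J} and \eqref{eq:FB}, respectively.

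The quantity $[f]-s[u]$ vanishes at fronts and is $O(|J|)$ at defects. Integrate by parts in one pipe and let $n\to\infty$, using the bound on $\int Z$ in \eqref{eq:apriori}. For $\psi\in C^1_c((0,\infty)\times[0,1])$, we obtain
\begin{equation}\label{eq:weak}
\iint\big(u\,\partial_t\psi+f(u)\,\partial_x\psi\big)\dd x\dd t
=\int\big(f(b_1)\psi(t,1)-f(b_0)\psi(t,0)\big)\dd t .
\end{equation}
In particular, $u$ is a weak solution. By Lemma~\ref{lem:front}, the positive parts of $[F]-s[E]$ over the jumps of $u^n(t)$ add up to at most $C(h_n+Z^n(t))$. The energy inequality therefore follows in the same way.

In \eqref{eq:weak}, take $\psi=\chi(t)\zeta(x/\varepsilon)$, with $\zeta$ compactly supported and $\zeta(0)=1$, and let $\varepsilon\to0$. Since $u(t)$ has bounded variation, dominated convergence gives $f(u(t,0^+))=f(b_0(t))$ for a.e.\ $t$. As $f$ is injective on each ball, $u(t,0^+)=b_0(t)$. Likewise $u(t,1^-)=b_1(t)$. Condition \eqref{eq:JF} holds by the choice of the balls.
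\end{proof}

\subsection{Decay of the total variation}\label{ss:decay}

\begin{proof}[Proof of {\upshape(v)}]
Every $u\in\D$ is a limit of configurations with $G\le12\norm{u-\bar u}_{BV}$. This follows from \eqref{eq:G0} if $\norm{u-\bar u}_{BV}\le\delta_0$, and from $G\le\delta=12\delta_0$ otherwise. By (ii), \eqref{eq:contr}, and \eqref{eq:apriori},
\[
\norm{S_{t+\varepsilon}u-S_tu}_{L^1}\le Le^{-\nu t}\norm{S_\varepsilon u-u}_{L^1}\le C\varepsilon e^{-\nu t}\norm{u-\bar u}_{BV}.
\]
For a test function $\psi\in C^1_c(I;\R^2)$, the equation gives, in each pipe,
\[
\int_0^1(S_{t+\varepsilon}u-S_tu)\cdot\psi\dd x=\int_t^{t+\varepsilon}\!\!\int_0^1f(S_su)\cdot\psi'\dd x\dd s .
\]
Divide by $\varepsilon$, let $\varepsilon\to0$, and take the supremum over $|\psi|\le1$. Since $f$ has a Lipschitz inverse on each ball, we obtain
\[
\TV(S_tu)\le C\,\TV\big(f(S_tu)\big)\le Ce^{-\nu t}\norm{u-\bar u}_{BV}.
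\]
The configuration without jumps shows that $S_t\bar u=\bar u$. So \eqref{eq:contr} also gives $\norm{S_tu-\bar u}_{L^1}\le Le^{-\nu t}\norm{u-\bar u}_{L^1}$, and the first estimate in (v) follows.

If the traces of $u$ satisfy \eqref{eq:J} and \eqref{eq:FB}, then \eqref{eq:sup} yields $\norm{u-\bar u}_{BV}\le4\TV(u)$. This gives the second estimate and completes the proof of Theorem~\ref{th:main}.
\end{proof}

\end{document}
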